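\documentclass{elsarticle}
\usepackage{amssymb,amsmath,amsthm,stmaryrd,enumerate,proof}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{property}{Property}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{notation}{Notation}

\newcommand{\IT}{{\tt IT}}
\newcommand{\STR}{{\tt STR}}
\newcommand{\der}{\vdash}
\newcommand{\dem}{\triangleright}
\newcommand{\lam}{\lambda}
\newcommand{\M}{{\tt M}}
\newcommand{\N}{{\tt N}}
\newcommand{\R}{{\tt P}}
\newcommand{\Q}{{\tt Q}}
\newcommand{\true}{{\tt true}}
\newcommand{\false}{{\tt false}}
\newcommand{\Bool}{{\bf B}}
\newcommand{\ty}{{\bf t}}
\newcommand{\gy}{{\bf g}}
\newcommand{\ord}{{\tt ord}}
\newcommand{\len}{{\tt len}}
\newcommand{\res}{{\tt res}}
\newcommand{\args}{{\tt arg}}
\newcommand{\Typ}{{\sf Typ}}
\newcommand{\Int}{{\sf Int}}
\newcommand{\F}{{\sf F}}
\newcommand{\EF}{{\sf EF}}
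\newcommand{\VNC}{{\sf VNC}^1}
\newcommand{\VTC}{{\sf VTC}^0}
\newcommand{\Vz}{{\sf V}^0}
\newcommand{\Vo}{{\sf V}^1}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\num}[1]{\underline{#1}}

\begin{document}
\title{Intersection types for $\lambda$-calculus, sound and complete for Frege and Extended Frege interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Intersection types have been made to certify polynomial time by giving up one of the laws of intersection, either idempotency or associativity. When all the laws are kept, they are usually regarded as a purely qualitative tool.\\
We determine what the standard system measures. A decision problem is solved by a pure $\lambda$-term having typings of polynomial size on all inputs if and only if it reduces to the interpolation pair of Frege systems, if and only if its positive and negative instances have {\sf NP} certificates which are provably incompatible in the bounded arithmetic $\VNC$. If equal types are shared, the same holds for Extended Frege and $\Vo$; if the order of types is bounded, it holds for bounded-depth Frege and $\Vz$. Hence polynomial-size typings guarantee polynomial time exactly when the corresponding proof system has feasible interpolation. In particular, there is a term with polynomial-size typings which decides a problem at least as hard as integer factoring.
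\end{abstract}

\maketitle

\section{Introduction}
In Implicit Computational Complexity, a type derivation is meant to be a certificate that a program is feasible. For pure $\lambda$-calculus, systems such as {\tt DLAL} \cite{BT} and {\tt STA} \cite{GR} supply such certificates, but they reject many strongly normalizing terms. Intersection types \cite{CD} accept all of them, and there are two known ways of extracting a time bound from an intersection typing:
\begin{itemize}
\item to drop \emph{idempotency}, so that the size of a derivation bounds the number of reduction steps \cite{dC,BL};
\item to drop \emph{associativity}, as in the system \STR\ of De Benedetti and Ronchi Della Rocca \cite{DR}, where derivations of bounded degree characterize polynomial time.
\end{itemize}
The second approach is motivated in \cite{DR} by the common view that an intersection enjoying all its laws leaves no quantitative information in a typing. However, a standard derivation is still a finite certificate of the result of a computation. It can be far smaller than the computation itself, and higher-order model checking relies on this fact \cite{Kob}. So the basic question of implicit complexity can be asked about the original system too: \emph{which problems are decided by a $\lambda$-term whose applications to the inputs have standard intersection typings of polynomial size?}

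Here we give an exact answer, and the answer comes from proof complexity. The \emph{interpolation problem} of a propositional proof system is the following: given two sets of clauses without common variables, together with a refutation of their union, tell which of the two is satisfiable, under the promise that one of them is \cite{Pud03}. We prove that, in each row of Table~\ref{tab:regimes}, three classes coincide: the problems decided by a term with typings as in the second column, the problems whose two answers have {\sf NP} certificates that are provably incompatible in the theory of the third column, and the problems reducible to the interpolation problem of the system in the last column.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
regime & typings & theory & proof system\\
\hline
bounded & polynomial size, bounded order & $\Vz$ & bounded-depth Frege\\
plain & polynomial size & $\VNC$ & Frege\\
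shared & polynomial size, types shared & $\Vo$ & Extended Frege\\
\hline
\end{tabular}
\end{center}
\caption{The three regimes.\label{tab:regimes}}
\end{table}

The three resulting classes of languages lie between {\sf P} and ${\sf NP}\cap{\sf coNP}$. The smallest one contains parity games and simple stochastic games, and the second one contains a language to which factoring reduces in randomized polynomial time. So, unless factoring is easy, a characterization of polynomial time by the size of typings cannot keep all the laws of intersection. In the other direction, feasible interpolation for Frege and Extended Frege becomes a statement about the evaluation of $\lambda$-terms.

The proof is based on a comparison of \emph{two} typings of the same term. No term has both the type of $\true$ and the type of $\false$, and this can be shown without normalization, by a local argument that the three theories are able to formalize. Conversely, a refutation is read as a program. A satisfying assignment of either set of clauses refines the simple typing of this program into a small intersection typing, which certifies its result. The program does not depend on the assignment: only its typing does. To our knowledge, no correspondence between the size of intersection typings and these proof systems has been given before.

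The paper is organized as follows. Section~\ref{sec:IT} presents the type assignment system and the measures of derivations. In Section~\ref{sec:ref} we prove that small typings and refutations define equivalent {\sf NP} pairs. In Section~\ref{sec:poly} we make the construction uniform and obtain the characterization. Section~\ref{sec:time} compares size of typings and running time. Section~\ref{sec:concl} discusses earlier work and the limits of the result.

\section{The \IT\ type assignment system}\label{sec:IT}
In this section we recall the system of strict intersection types, which we call \IT. Up to the presentation of the structural rules, it is the quantifier-free part of \STR\ with associativity restored.

\begin{definition}
\begin{enumerate}[(1)]
\item \emph{Terms} are given by $\M::=x\mid\lam x.\M\mid\M\M$. Bound variables are taken distinct from each other and from the free ones, and $|\M|$ is the number of nodes of $\M$.
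\item \emph{Types} and \emph{intersections} are given by
\[A::={\tt a}\mid\sigma\to A\qquad\qquad\sigma::=\{A_1,\dots,A_n\}\quad(n\ge1),\]
where ${\tt a}$ is a type variable and $\sigma$ is a set. The \emph{subtypes} of $\sigma\to A$ are the type itself, the subtypes of $A$ and those of the elements of $\sigma$.
\item A \emph{context} maps every variable to a finite set of types, which is empty for all but finitely many variables.
\item The rules of \IT\ are in Table~\ref{tab:IT}. The system $\IT_\omega$ is obtained by allowing $n=0$ in (2).
\end{enumerate}
\end{definition}

\begin{table}[h]
\begin{center}
\fbox{\begin{minipage}{11cm}
\[\infer[(Ax)]{\Gamma\der x:A}{A\in\Gamma(x)}\qquad
\infer[(\to I)]{\Gamma\der\lam x.\M:\sigma\to A}{\Gamma,x:\sigma\der\M:A}\]
\[\infer[(\to E)]{\Gamma\der\M\N:A}{\Gamma\der\M:\sigma\to A&(\Gamma\der\N:B)_{B\in\sigma}}\]
\end{minipage}}
\end{center}
\caption{The system \IT.\label{tab:IT}}
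\end{table}

\begin{notation}
Arrows associate to the right, and $A\to B$ stands for $\{A\}\to B$. We write $\Gamma\der\M:\sigma$ if $\Gamma\der\M:A$ for all $A\in\sigma$, and $\Pi\dem\Gamma\der\M:A$ if $\Pi$ derives this judgment. The terms ${\tt I},{\tt K},{\tt S}$ are the usual combinators.
\end{notation}

The system \IT\ enjoys subject reduction and types exactly the strongly normalizing terms \cite{Pot,vB}. The sets in a context can be enlarged without changing the shape of a derivation, and we do so silently.

\begin{definition}[Measures]
\begin{enumerate}[(1)]
\item The \emph{size} and the \emph{order} of a type are defined by $|{\tt a}|=1$, $\ord({\tt a})=0$ and
\[|\sigma\to A|=1+|A|+\textstyle\sum_{B\in\sigma}|B|,\]
\[\ord(\sigma\to A)=\max\bigl(\{\ord(A)\}\cup\{1+\ord(B)\mid B\in\sigma\}\bigr).\]
\item The \emph{length} $\len(\Pi)$ of a derivation is the number of its rule applications, and ${\tt T}(\Pi)$ is the set of all subtypes of the types occurring in it.
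\item The \emph{size} and the \emph{shared size} of $\Pi$ are
\[|\Pi|=\len(\Pi)+\textstyle\sum_{A\in{\tt T}(\Pi)}|A|,\qquad\|\Pi\|=\len(\Pi)+{\rm card}\,{\tt T}(\Pi).\]
The \emph{order} $\ord(\Pi)$ is the greatest order of a type in ${\tt T}(\Pi)$.
\end{enumerate}
\end{definition}

Up to a polynomial, $|\Pi|$ is the number of symbols needed for writing down an \IT\ derivation, while $\|\Pi\|$ is the space needed when every type is stored only once.

Booleans and words are encoded in the style of Church:
\[\true\equiv\lam uv.u,\qquad\false\equiv\lam uv.v,\qquad\num{w}\equiv\lam s_0s_1x.s_{i_1}(\dots(s_{i_n}x)\dots)\]
for $w=i_1\dots i_n$. For two distinct type variables ${\tt a},{\tt b}$, let
\[\Bool_1={\tt a}\to{\tt b}\to{\tt a},\qquad\Bool_0={\tt a}\to{\tt b}\to{\tt b}.\]
The only closed normal form of type $\Bool_1$ is $\true$, and the only one of type $\Bool_0$ is $\false$. So a derivation of $\der\N:\Bool_e$ certifies the result of $\N$.

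\begin{definition}[Separation]\label{def:sep}
Let $L_1,L_0$ be disjoint sets of binary words. A closed term $\M$ \emph{separates} $(L_1,L_0)$ in the \emph{plain regime} if there is a polynomial $p$ such that, for every $e\in\{0,1\}$ and $w\in L_e$, there is $\Pi\dem{}\der\M\num{w}:\Bool_e$ with $|\Pi|\le p(|w|)$. In the \emph{bounded regime} we also require $\ord(\Pi)\le k$, for a constant $k$. In the \emph{shared regime} we only require $\|\Pi\|\le p(|w|)$.
\end{definition}

The next relation gives a direct reason why a term cannot have both Boolean types. It is the complement of the consistency relation of Scott's information systems \cite{Sco}.

\begin{definition}[Clash]
Write $\sigma\bowtie\tau$ if $A\bowtie B$ for some $A\in\sigma$ and $B\in\tau$, where the relation $\bowtie$ on types is defined by
\begin{equation}\label{eq:clash}
\begin{array}{l}
\text{two type variables clash iff they are different;}\\
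\text{a type variable and an arrow never clash;}\\
(\sigma\to A)\bowtie(\tau\to B)\ \text{ iff }\ A\bowtie B\text{ and not }\sigma\bowtie\tau.
\end{array}
\end{equation}
Two contexts $\Gamma,\Delta$ are \emph{compatible} if $\Gamma(x)\bowtie\Delta(x)$ holds for no $x$.
\end{definition}

\begin{lemma}\label{lem:clash}
Let $\Gamma\der\M:A$ and $\Delta\der\M:B$ in $\IT_\omega$. If $\Gamma$ and $\Delta$ are compatible, then $A$ and $B$ do not clash.
\end{lemma}
\begin{proof}
By induction on the first derivation. Both derivations end with the same rule, since this is determined by $\M$. For $(Ax)$ the claim is the hypothesis.

For $(\to I)$, let $A=\sigma\to A'$ and $B=\tau\to B'$. If $\sigma\bowtie\tau$, then $A$ and $B$ do not clash. Otherwise $\Gamma,x:\sigma$ and $\Delta,x:\tau$ are compatible, so $A'$ and $B'$ do not clash, and neither do $A$ and $B$.

For $(\to E)$, let $\M\equiv\R\Q$, where $\R$ has types $\sigma\to A$ and $\tau\to B$. By induction on the premises for $\Q$, we do not have $\sigma\bowtie\tau$. So $A\bowtie B$ would imply $(\sigma\to A)\bowtie(\tau\to B)$, against the induction hypothesis for $\R$.
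\end{proof}

Since $\Bool_1\bowtie\Bool_0$, no term has both types in the empty context.

\section{Typings and refutations}\label{sec:ref}
We first recall the notions of proof complexity that we need. A pair of disjoint sets $(L_1,L_0)$ \emph{reduces} to $(L'_1,L'_0)$ if a polynomial time function maps $L_1$ into $L'_1$ and $L_0$ into $L'_0$.

\begin{definition}
\begin{enumerate}[(1)]
\item \emph{Formulas} are built from variables and $\bot$ by $\to$, and $\neg\varphi$ is $\varphi\to\bot$. The \emph{depth} of a formula is its order, when it is read as a type. A \emph{clause} is a formula $\ell_1\to\ell_2\to\ell_3\to\bot$, where each $\ell_i$ is a variable or a negated variable. It is satisfied when some $\ell_i$ is false.
\item A \emph{Frege refutation} of a set $H$ of clauses is a derivation of $\bot$ from $H$ by modus ponens and the axiom schemes
\[\varphi\to\psi\to\varphi,\quad(\varphi\to\psi\to\chi)\to(\varphi\to\psi)\to\varphi\to\chi,\quad\neg\neg\varphi\to\varphi.\]
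This system is denoted by $\F$, and $\F_d$ is its restriction to formulas of depth at most $d$. \emph{Extended Frege}, $\EF$, also allows a sequence of pairs of \emph{extension axioms} $q\to\varphi$, $\varphi\to q$, where $q$ occurs neither in $H$, nor in $\varphi$, nor in the earlier pairs.
\item For such a system $S$, consider the triples $(H_1,H_0,\pi)$ where $H_1,H_0$ are sets of clauses without common variables and $\pi$ is an $S$-refutation of $H_1\cup H_0$. The \emph{interpolation pair} $\Int(S)=(I_1,I_0)$ is defined by letting $I_e$ be the set of the triples in which $H_e$ is satisfiable \cite{Pud03}.
\end{enumerate}
\end{definition}

Since $\varphi_1\to\dots\to\varphi_r\to\psi$ is the disjunction $\neg\varphi_1\vee\dots\vee\neg\varphi_r\vee\psi$, our depth measures alternations in the usual way. The choice of a particular Frege system is immaterial \cite{CR,Kra95}, up to polynomial simulations and a change of the depth bound.

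We use the two-sorted theories of bounded arithmetic $\Vz\subseteq\VTC\subseteq\VNC\subseteq\Vo$ of Cook and Nguyen \cite{CN}. The last one corresponds to Buss's ${\sf S}^1_2$. A $\Sigma^B_0$ formula has only bounded number quantifiers; a $\Sigma^B_1$ formula has in addition a prefix of bounded existential string quantifiers. The $\Sigma^B_1$ formulas define exactly the {\sf NP} sets. All four theories prove comprehension and induction for $\Sigma^B_0$ formulas, $\VTC$ can count the elements of a set, and $\Vo$ has induction for $\Sigma^B_1$ formulas. We rely on the following published results.

\begin{property}\label{prop:known}
\begin{enumerate}[(i)]
\item Refutations in $\F$ and in $\EF$ can be made tree-like in polynomial time, and bounded depth stays bounded \cite{Kra94,Kra95}.
\item The propositional translations of a $\Sigma^B_0$ theorem of $\Vz$, $\VNC$ or $\Vo$ have proofs, respectively, in some $\F_d$, in $\F$ or in $\EF$. These proofs are computable in time polynomial in the lengths of the arguments \cite{Cook,Arai}, \cite[Chapters VII and X]{CN}.
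\item $\VNC$ proves that every Boolean formula without variables, written in infix notation, has an assignment of truth values to its subformulas which respects the connectives \cite{Buss91}, \cite[Section X.3]{CN}.
\end{enumerate}
\end{property}

\begin{definition}
\begin{enumerate}[(1)]
\item A pair $(L_1,L_0)$ is \emph{provably disjoint} in a theory $T$ if there are $\Sigma^B_1$ formulas $\Phi_1(X),\Phi_0(X)$ such that $\Phi_e$ is true on $L_e$ and $T\der\neg(\Phi_1(X)\wedge\Phi_0(X))$.
\item The \emph{typing pair} is $\Typ=(T_1,T_0)$, where $T_e$ is the set of all $(\N,1^s)$ such that $\N$ is closed and $|\Pi|\le s$ for some $\Pi\dem{}\der\N:\Bool_e$. The pair $\Typ^k$ is defined by also requiring $\ord(\Pi)\le k$, and $\Typ^{sh}$ by using $\|\Pi\|$ in place of $|\Pi|$. Here $\N$ is coded by the table of its nodes.
\end{enumerate}
\end{definition}

\begin{theorem}\label{th:pairs}
The pairs $\Typ$ and $\Int(\F)$ reduce to each other, and so do $\Typ^{sh}$ and $\Int(\EF)$. Every $\Typ^k$ reduces to some $\Int(\F_d)$, and every $\Int(\F_d)$ reduces to some $\Typ^k$.
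\end{theorem}

One direction follows from Lemmas~\ref{lem:formal} and~\ref{lem:transl}, the other from Lemma~\ref{lem:compl}. They are proved in the next two subsections.

\subsection{Typings vs.\ refutations}
The proof of Lemma~\ref{lem:clash} is a very weak induction. All the logical strength is needed for showing that the relation $\bowtie$ \emph{exists} on the types of two given derivations, and here the three regimes differ.

\begin{lemma}\label{lem:formal}
The pairs $\Typ^k$, $\Typ$ and $\Typ^{sh}$ are provably disjoint in $\Vz$, $\VNC$ and $\Vo$ respectively. The same holds if they are defined using $\IT_\omega$.
\end{lemma}
\begin{proof}
A \emph{certificate} of $\der\N:\Bool_e$ consists of two lists.
\begin{itemize}
\item The first is a list of types. An entry $i$ is either the name of a type variable, or an arrow, given by a number $\res(i)<i$ and a set $\args(i)$ of numbers less than $i$.
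\item The second is a list of judgments. An entry consists of a node of $\N$, the number of a type, and a relation between variables and numbers of types, which is the context. Every entry follows from earlier ones by the rule for its node. The last entry has the root of $\N$, the empty context and the type $\Bool_e$.
\end{itemize}
Being a certificate is a $\Sigma^B_0$ property, and a derivation $\Pi$ gives a certificate of length polynomial in $|\N|+\|\Pi\|$. The formula $\Phi_e$ asserts that there is a certificate of such a length. In two of the regimes it also asks for further tables, described below.

We argue in the theory. Suppose we have certificates for both $\Bool_1$ and $\Bool_0$, and a relation $C$ between their lists of types which satisfies (\ref{eq:clash}). Consider the following statement about $j$: for every judgment $j'$ of the second certificate having the same node as the judgment $j$ of the first one, if the two contexts are compatible with respect to $C$, then the two types are not in $C$. This is a $\Sigma^B_0$ formula, and the three cases of Lemma~\ref{lem:clash} prove it by induction on $j$. For the last judgments it contradicts (\ref{eq:clash}). So it remains to prove that $C$ exists.

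\medskip
\emph{Shared regime.} By (\ref{eq:clash}), the row $C(i,\cdot)$ is $\Sigma^B_0$-definable from the earlier rows. So $C$ exists by $\Sigma^B_1$ induction on the number of rows.

\medskip
\emph{Bounded regime.} For every type $i$, the certificate also supplies its \emph{spine} $i,\res(i),\res^2(i),\dots$, which ends in a type variable. It supplies a number $o(i)\le k$ as well, such that $o(\res(i))\le o(i)$ and $o(i')<o(i)$ for $i'\in\args(i)$. Let $C_{-1}=\emptyset$. Let $C_{h+1}(i,j)$ hold iff the spines of $i$ and $j$ have the same number $r$ of arrows, they end in different type variables, and for every $l<r$ no pair in $\args(\res^l(i))\times\args(\res^l(j))$ belongs to $C_h$. Each $C_h$ exists by comprehension. An external induction on $h\le k$ shows that $C_h(i,j)$ and $C_{h+1}(i,j)$ are equivalent when $o(i)\le h$. Hence $C_k=C_{k+1}$, and this relation satisfies (\ref{eq:clash}).

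\medskip
\emph{Plain regime.} The certificate also supplies the forest of the syntax trees of its types, which has at most $|\Pi|$ nodes. Each node is labelled by a type, and every type labels some node. A node labelled by a type variable is a leaf. A node labelled by an arrow $i$ has one \emph{positive} child, labelled by $\res(i)$, and one \emph{negative} child for each element of $\args(i)$, labelled by that element. The certificate lists the ancestors of every node, in order.

Define a product forest on the pairs $(u,v)$ of nodes, one from each certificate. If $u$ and $v$ are children of the same sign, then $(u,v)$ is a child, of that sign, of the pair of their parents. Otherwise $(u,v)$ is a root. The $h$-th ancestor of $(u,v)$ exists iff the first $h$ steps upwards from $u$ and from $v$ exist and have the same signs. So the ancestors in the product are $\Sigma^B_0$-definable. For $z=(u,v)$, let $c_z$ be true iff the labels of $u$ and $v$ are two arrows or two different type variables. If $z$ has children $z_1<\dots<z_r$, put
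\[S_z=(\pm S_{z_1}\wedge(\pm S_{z_2}\wedge\dots(\pm S_{z_r}\wedge c_z)\dots)),\]
where $\pm$ is a negation for a negative child and is absent otherwise.

Put all the roots below a new one, as positive children. The formula of the new root is written by a depth-first traversal. On entering a child $z$ we write ``$(\pm$''. On leaving $z$ we write $c_z$, then one ``$)$'' for each child of $z$, and then ``$\wedge$'' unless $z$ is the new root. The order of these events is $\Sigma^B_0$-definable from the ancestors. So the position of every symbol is obtained by counting, and the formula exists in $\VTC$. By Property~\ref{prop:known}(iii) it can be evaluated. Let $E(z)$ be the value of $S_z$. By induction along the children of $z$, $E(z)$ holds iff $c_z$ is true, $E$ holds of the positive child of $z$ (if any), and $E$ fails on all its negative children.

By induction on the label of $u$, the value $E(u,v)$ depends only on the labels of $u$ and $v$. So we can define $C(i,j)$ as $E(u,v)$, for any nodes $u,v$ labelled by $i,j$, and this relation satisfies (\ref{eq:clash}).

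Nothing in the proof requires the sets $\args(i)$ to be non-empty.
\end{proof}

The passage from theories to interpolation pairs is standard \cite{Raz,KP}.

\begin{lemma}\label{lem:transl}
A pair which is provably disjoint in $\Vz$, $\VNC$ or $\Vo$ reduces, respectively, to some $\Int(\F_d)$, to $\Int(\F)$ or to $\Int(\EF)$.
\end{lemma}
\begin{proof}
By padding, we may assume that $\Phi_e(X)$ asserts the existence of a single string $Y_e$, whose length is determined by that of $X$, satisfying a $\Sigma^B_0$ formula $\delta_e(X,Y_e)$. The theory proves that $\delta_1$ and $\delta_0$ are incompatible. Given $w$, apply Property~\ref{prop:known}(ii) and substitute the bits of $w$ for those of $X$. This gives a proof of $\neg(D_1\wedge D_0)$, where $D_1,D_0$ have no common variables and $D_e$ is satisfiable iff $\Phi_e(w)$.

Let $H_e$ be the usual set of clauses which introduces a fresh variable for each subformula of $D_e$ and asserts the variable of $D_e$. It is satisfiable iff $D_e$ is. Moreover $D_e$ has a short derivation from $H_e$, of bounded depth when $D_e$ has bounded depth. So we obtain in polynomial time a refutation $\pi$ of $H_1\cup H_0$, and we map $w$ to $(H_1,H_0,\pi)$.
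\end{proof}

\subsection{Refutations vs.\ typings}
We now turn a refutation into a term. Put ${\tt c}_1\equiv\true$ and ${\tt c}_0\equiv\false$, and define disjunction and conjunction by
\[{\tt G}_1[\R,\Q]\equiv\lam uv.\R u(\Q uv),\qquad{\tt G}_0[\R,\Q]\equiv\lam uv.\R(\Q uv)v.\]
The terms of this subsection do not depend on the answer to be certified, but their types do. So fix $e\in\{0,1\}$, let $\bar e=1-e$, and put
\[\ty=\Bool_e,\qquad\gy={\tt a}\to{\tt a}\to{\tt a},\qquad U_c=c\to c\to c\quad(c\in\{\ty,\gy\}),\]
\[W=\begin{cases}\{\ty,\gy\}\to\gy\to\ty&\text{if }e=1\\ \gy\to\{\ty,\gy\}\to\ty&\text{if }e=0\end{cases}
\qquad\begin{array}{l}\nu=\{U_\ty,U_\gy\}\\ \mu=\nu\cup\{W\}.\end{array}\]
Informally, a term of type $\nu$ is some Boolean, and a term of type $\mu$ is the Boolean ${\tt c}_e$.

\begin{lemma}\label{lem:gates}
The following hold in every context, with a bounded number of additional rule applications.
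\begin{enumerate}[(i)]
\item ${\tt c}_e:\mu$ and ${\tt c}_{\bar e}:\nu$.
\item If $\R,\Q:U_c$, then ${\tt G}_1[\R,\Q]:U_c$ and ${\tt G}_0[\R,\Q]:U_c$.
\item If $\R,\Q:\nu$ and one of them has type $W$, then ${\tt G}_e[\R,\Q]:W$.
\item If $\R,\Q:\mu$, then ${\tt G}_{\bar e}[\R,\Q]:W$.
\item If $\R:W$, then $\R\,\true\,\false:\Bool_e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Points (i) and (ii) are immediate. For the others let $e=1$; the case $e=0$ is obtained by exchanging the two arguments of every Boolean. Assume $u:\{\ty,\gy\}$ and $v:\gy$.

(iii) If $\R:W$, use $\Q:U_\gy$ to get $\Q uv:\gy$. If $\Q:W$, then $\Q uv:\ty$, and we use $\R:U_\ty$. In both cases $\R u(\Q uv):\ty$.

(iv) From $\Q:W$ and $\Q:U_\gy$ we get $\Q uv:\{\ty,\gy\}$, so $\R(\Q uv)v:\ty$.

(v) We have $\true:\{\ty,\gy\}$ and $\false:\gy$.
\end{proof}

Point (iii) is where idempotency pays off: the branch which is not needed receives only a simple type, however long its evaluation is.

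\begin{example}\label{ex:sat}
Let $e=1$ and ${\tt E}\equiv\lam k.{\tt G}_1[k\,\true,k\,\false]$. Write a formula in conjunctive normal form over $y_1,\dots,y_n$ as a term $\R$, using ${\tt G}_0$, ${\tt G}_1$, and $\lam uv.y_ivu$ for $\neg y_i$. Then
\[\N\equiv{\tt E}(\lam y_1.\dots{\tt E}(\lam y_n.\R)\dots)\,\true\,\false\]
decides satisfiability by exhaustive search. Given a satisfying assignment, let $\sigma_i=\mu$ if $y_i$ is true, and $\sigma_i=\nu\cup\{\gy\to\{\ty,\gy\}\to\ty\}$ otherwise. Then $\R:\mu$ under the assumptions $y_i:\sigma_i$. The term ${\tt E}$ has the types $(U_c\to U_c)\to U_c$ and $\{\sigma_i\to W,U_\ty\to U_\ty,U_\gy\to U_\gy\}\to W$. So $\der\N:\Bool_1$ has a derivation of polynomial size.
\end{example}

In this example only one of the two answers has small typings. We need a term for which both have, and a refutation supplies it.

\begin{definition}[Translation of formulas]
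Let $V$ be a set of propositional variables. For $c\in\{\ty,\gy\}$ we define the types $S_c(\varphi)$, $R(\varphi)$ and the intersection $\sem{\varphi}=\{R(\varphi),S_\ty(\varphi),S_\gy(\varphi)\}$ as follows, where $p$ is a variable or $\bot$:
\[\begin{array}{ll}
S_c(p)=U_c,&S_c(\varphi\to\psi)=S_c(\varphi)\to S_c(\psi),\\[2pt]
R(p)=U_\ty\text{ if }p\in V,\quad R(p)=W\text{ otherwise},\quad&R(\varphi\to\psi)=\sem{\varphi}\to R(\psi).
\end{array}\]
\end{definition}

Thus $\sem{p}=\nu$ if $p\in V$, while $\sem{p}=\sem{\bot}=\mu$ otherwise. By induction, $|S_c(\varphi)|=O(|\varphi|)$ and $|R(\varphi)|=O(|\varphi|^2)$. The orders of these types exceed the depth of $\varphi$ by at most a constant. Apart from a fixed finite set, their subtypes are among the types $R(\psi)$, $S_c(\psi)$, for $\psi$ a subformula of $\varphi$.

\begin{lemma}\label{lem:lift}
Consider a derivation of $x_1:\varphi_1,\dots,x_r:\varphi_r\der\R:\varphi$ in the simple type assignment, having length $m$ and using formulas as types. It may use additional axioms ${\tt C}:\psi$, where ${\tt C}$ is closed and $\der{\tt C}:\sem{\psi}$ has \IT\ derivations of bounded length. Then
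\[x_1:\sem{\varphi_1},\dots,x_r:\sem{\varphi_r}\der\R:\sem{\varphi}\]
has derivations of length $O(m^2)$. Outside the additional axioms, they use only translations of the formulas in the given derivation.
\end{lemma}
\begin{proof}
Applying $S_c$ to the given derivation yields $\R:S_c(\varphi)$ in $O(m)$ steps, in any context where $x_i$ has type $S_c(\varphi_i)$. We derive $\R:R(\varphi)$ by induction. Variables, additional axioms and abstractions are immediate. For an application with argument $\Q:\psi$, we use the induction hypothesis on both premises, and add the derivations of $\Q:S_\ty(\psi)$ and $\Q:S_\gy(\psi)$. So each rule contributes $O(m)$ steps.
\end{proof}

Let $\mathcal C$ be the finite set of closed terms consisting of ${\tt I},{\tt K},{\tt S},\false$,
\[{\tt D}_0\equiv\lam h.h\,{\tt I},\qquad{\tt D}\equiv\lam dhx.d(\lam k.h(\lam f.k(fx))),\]
and the sixteen \emph{clause terms}
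\[\lam x_1x_2x_3.{\tt G}_j[{\tt E}_1,{\tt G}_j[{\tt E}_2,{\tt E}_3]],\qquad j\in\{0,1\},\quad{\tt E}_i\in\{x_i,\ x_i\,{\tt c}_{1-j}\}.\]
All of them are simply typable. A \emph{combination} is a term built from elements of $\mathcal C$ by application only; note that $\true\equiv{\tt K}$ is one.

\begin{lemma}\label{lem:compl}
Let $(H_1,H_0,\pi)$ be a triple as in the definition of $\Int(\EF)$. One can compute in polynomial time a combination $\R_\pi$ such that, whenever $H_e$ is satisfiable, there is $\Pi\dem{}\der\R_\pi:\Bool_e$ with $\|\Pi\|$ polynomial in $|\pi|$. If $\pi$ is in $\F$, then $|\Pi|$ is polynomial too. If $\pi$ is in $\F_d$, then moreover $\ord(\Pi)$ is bounded in terms of $d$.
\end{lemma}
\begin{proof}
By Property~\ref{prop:known}(i), assume that $\pi$ is tree-like. Replace recursively every extension variable by its defining formula. The clauses are unchanged, and the extension axioms become formulas $\varphi\to\varphi$. The formulas may become exponentially long, but altogether they have at most $|\pi|$ distinct subformulas. Define a combination $\N_\pi$ by reading modus ponens as application and translating the leaves as follows.
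\begin{itemize}
\item The first two axiom schemes become ${\tt K}$ and ${\tt S}$, and the extension axioms become ${\tt I}$.
\item The axiom $\neg\neg\varphi\to\varphi$, with $\varphi=\psi_1\to\dots\to\psi_r\to p$ and $p$ a variable or $\bot$, becomes ${\tt D}(\dots({\tt D}\,{\tt D}_0)\dots)$, with $r$ copies of ${\tt D}$. Here $r\le|\pi|$, and $r$ is computed by following the definitions of the extension variables.
\item A clause $\ell_1\to\ell_2\to\ell_3\to\bot$ of $H_j$ becomes the clause term with gates ${\tt G}_j$ in which ${\tt E}_i\equiv x_i$ if $\ell_i$ is a variable, and ${\tt E}_i\equiv x_i\,{\tt c}_{1-j}$ otherwise.
\end{itemize}
The term ${\tt D}$ has the simple type $(\neg\neg\chi\to\chi)\to\neg\neg(\psi\to\chi)\to\psi\to\chi$. So $\N_\pi$ has the simple type $\bot$, by a derivation of polynomial length whose additional axioms are ${\tt D}_0:\neg\neg p\to p$ and the typings of the clause terms by their clauses. Put $\R_\pi\equiv\N_\pi\,\true\,\false$.

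Now fix an assignment satisfying $H_e$, and let $V$ be the set of the variables \emph{of $H_e$} that it makes true. We check the hypothesis of Lemma~\ref{lem:lift} on the additional axioms. Their $S_c$-typings hold because $S_c$ identifies all variables with $\bot$, using Lemma~\ref{lem:gates}(i) and (ii). Their $R$-typings are obtained as follows.

\medskip
Consider ${\tt D}_0$. If $p\notin V$, then $p$ is translated in the same way as $\bot$. Since ${\tt D}_0$ has the simple type $\neg\neg\bot\to\bot$, Lemma~\ref{lem:lift} without additional axioms applies. If $p\in V$, we must derive $h\,{\tt I}:U_\ty$ from $h:\sem{\neg\neg p}$. This intersection contains $(U_\ty\to U_\ty)\to U_\ty$, which suffices.

\medskip
Consider a clause of $H_e$, and assume $x_i:\sem{\ell_i}$. By the $S_c$-typings, each ${\tt E}_i$ has type $\nu$. Some $\ell_i$ is false in the assignment. If $\ell_i=p$, then $p\notin V$, so ${\tt E}_i\equiv x_i$ has type $W$. If $\ell_i=\neg p$, then $p\in V$, so $x_i:\nu\to W$, and ${\tt E}_i\equiv x_i\,{\tt c}_{\bar e}$ has type $W$. By Lemma~\ref{lem:gates}(ii) and (iii), the body of the clause term has type $W=R(\bot)$.

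\medskip
Consider a clause of $H_{\bar e}$. None of its variables is in $V$, because $H_1$ and $H_0$ have no common variables. If $\ell_i=p$, then ${\tt E}_i\equiv x_i$ has type $\mu$. If $\ell_i=\neg p$, then $x_i:\mu\to W$, so ${\tt E}_i\equiv x_i\,{\tt c}_e$ has type $W$, and hence $\mu$. By Lemma~\ref{lem:gates}(ii) and (iv), the body has type $W$.

\medskip
So Lemma~\ref{lem:lift} gives $\der\N_\pi:W$, and Lemma~\ref{lem:gates}(v) gives $\Pi\dem{}\der\R_\pi:\Bool_e$, of polynomial length. Every formula in the simple derivation is built by a bounded number of implications from $\bot$ and from subformulas of the unfolded refutation. So these formulas have polynomially many subformulas in all, and ${\tt T}(\Pi)$ has polynomial cardinality. If there are no extension axioms, the formulas have size $O(|\pi|)$, and their depth exceeds that of $\pi$ by a constant. The bounds on $|\Pi|$ and $\ord(\Pi)$ then follow from those on $R$ and $S_c$.
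\end{proof}

Mapping $(H_1,H_0,\pi)$ to $(\R_\pi,1^s)$, where $s$ is the polynomial bound just obtained, completes the proof of Theorem~\ref{th:pairs}.

\section{Polynomial characterization}\label{sec:poly}
Theorem~\ref{th:pairs} produces a different term for each instance, while Definition~\ref{def:sep} asks for a single program. In this section we show that the reduction can itself be performed by a term, with a polynomial overhead in the typings.

\subsection{From reductions to programs}
Subject expansion is not enough for this purpose, since it may increase the size and the order of types at every step. We use instead an oblivious computation, which can be typed row by row.

\begin{property}\label{prop:ca}
Let $f$ be a polynomial time function from binary words to words over a finite alphabet $\mathcal I$. There are a finite set $Q\supseteq\{0,1,\rhd,\square\}$, maps $\delta:Q^2\to Q$ and $\iota:Q\to\mathcal I\cup\{\varepsilon\}$, and $d\ge1$ with the following property. For $w=i_1\dots i_n$, put $T=(n+2)^d$ and $L=n+T+1$, and define rows $c^0,\dots,c^T\in Q^L$ by
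\[c^0=\rhd\,i_n\dots i_1\,\square^T,\qquad c^{h+1}_j=\delta(c^h_{j-1},c^h_j),\quad\text{where }c^h_0=\square.\]
Then $\iota(c^T_1)\dots\iota(c^T_L)=f(w)$, where $\varepsilon$ is the empty word.
\end{property}
\begin{proof}
Take a one-tape machine which starts on $\rhd$, never moves to the left of it, and stops within $T/2-1$ steps with only $f(w)$ written on the tape. The content of a cell is a symbol, possibly together with a state. Let $Q$ consist of the contents and of the pairs of contents, identifying $(\square,\square)$ with $\square$. Let $\delta$ map two contents to their pair, and two pairs $(x,y),(y,z)$ to the next content of a cell holding $y$ between $x$ and $z$. Then two rows simulate one step and shift the tape by one position, so $L$ positions suffice. A final configuration is only shifted. The map $\iota$ reads the output symbol, if any, in a content or in the second component of a pair.
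\end{proof}

\begin{lemma}\label{lem:unif}
Let $w\mapsto\R_w$ be a polynomial time function from words to combinations. There are a closed term $\M$, a polynomial $q$ and a constant $k_0$ such that every $\Pi\dem{}\der\R_w:A$ gives some $\Sigma\dem{}\der\M\num{w}:A$ with
\[|\Sigma|\le q(|w|+|\Pi|),\qquad\|\Sigma\|\le q(|w|+\|\Pi\|),\qquad\ord(\Sigma)\le\ord(\Pi)+k_0.\]
\end{lemma}
\begin{proof}
Let $\mathcal I=\mathcal C\cup\{@\}$, and let $f(w)$ be $\R_w$ in prefix notation, with $@$ for application. Apply Property~\ref{prop:ca}, and number the elements of $Q$ as $1,\dots,k$. Define
\[\begin{array}{l}
{\tt F}_@\equiv\lam rxy.r(xy),\qquad{\tt F}_{\tt C}\equiv\lam r.r\,{\tt C}\quad({\tt C}\in\mathcal C),\qquad{\tt F}_\varepsilon\equiv{\tt I},\\[3pt]
\widehat c\equiv\lam x_1\dots x_k.x_c,\qquad{\tt Push}_c\equiv\lam r.r\,\widehat c\quad(c\in Q),\\[3pt]
\Delta\equiv\lam x_1\dots x_k.s\,(a\,x_{\delta(1,1)}\dots x_{\delta(1,k)})\dots(a\,x_{\delta(k,1)}\dots x_{\delta(k,k)}),\\[3pt]
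{\tt J}_1\equiv\lam fx.f(f(z\,f\,f\,x)),\qquad{\tt J}_{h+1}\equiv\lam f.{\tt J}_1({\tt J}_hf),\\[3pt]
{\tt J}\equiv{\tt J}_d,\qquad{\tt J}'\equiv\lam fx.f(z\,f\,f\,({\tt J}fx)),\\[3pt]
{\tt Dec}\equiv\lam gra.g\,(a\,{\tt F}_{\iota(1)}\dots{\tt F}_{\iota(k)}\,r),\qquad{\tt Cell}\equiv\lam grsa.g\,(r\,\Delta)\,a,\\[3pt]
{\tt Row}\equiv\lam r.{\tt J}'\,{\tt Cell}\;{\tt K}\;r\;\widehat\square,\\[3pt]
\M\equiv\lam z.\,{\tt J}\,{\tt Push}_\square\,\bigl(z\,{\tt Push}_0\,{\tt Push}_1\,({\tt J}\,{\tt Row}\,({\tt J}'\,{\tt Dec}\;{\tt I}\;{\tt I})\,\widehat\rhd)\bigr).
\end{array}\]
The variables $s,a$ of $\Delta$ are bound by ${\tt Cell}$, and the variable $z$ of the iterators is bound by $\M$. When $z$ is $\num w$, the terms ${\tt J}$ and ${\tt J}'$ iterate $T$ and $L$ times. A row is passed to a continuation as a list of $L$ arguments. The term ${\tt Row}$ computes the next row, and the iteration of ${\tt Dec}$ interprets the last one.

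Fix $w$ and $\Pi$. In the construction we give $z$ various types, each of which is a type of $\num w$ by a derivation of length $O(n+1)$. At the end they are collected in one intersection.

\medskip
\emph{Iterators.} Let $\Theta$ be an intersection containing $Y_{j-1}\to Y_j$ for $1\le j\le(n+2)^h$. We claim that ${\tt J}_h:\Theta\to Y_0\to Y_{(n+2)^h}$. For $h=1$ use $z:\Theta\to\Theta\to Y_0\to Y_n$. For $h+1$, cut the sequence $(Y_j)$ into $n+2$ consecutive blocks, type ${\tt J}_hf$ once for each block, and type ${\tt J}_1$ with the sequence of the endpoints of the blocks. The analogous claim for ${\tt J}'$ and $L$ follows. As $d$ is fixed, these derivations have length polynomial in $n$ and in the cardinality of $\Theta$.

\medskip
\emph{Instructions.} For an occurrence $\Q$ of a subcombination in $\R_w$, let $\sigma_\Q$ be the non-empty set of the types that $\Pi$ assigns to it. While reading $c^T$ from left to right, keep the list of the occurrences still to be read. Initially the list contains only $\R_w$. The symbol $@$ replaces its first element $\Q'\Q''$ by $\Q',\Q''$; a symbol ${\tt C}$ removes its first element; $\varepsilon$ leaves it unchanged. If the list after $j$ letters is $\Q_1,\dots,\Q_r$, put
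\[X_j=\sigma_{\Q_1}\to\dots\to\sigma_{\Q_r}\to A.\]
Then $X_0=A\to A$ and $X_L=A$. Moreover $\der{\tt F}_{\iota(c^T_j)}:X_{j-1}\to X_j$. For ${\tt F}_{\tt C}$ this follows from the subderivations of $\Pi$ for that occurrence of ${\tt C}$. For ${\tt F}_@$ it holds because, for each $B\in\sigma_{\Q'\Q''}$, there is $\tau\to B$ in $\sigma_{\Q'}$ with $\tau\subseteq\sigma_{\Q''}$. For ${\tt F}_\varepsilon$ it is trivial.

\medskip
\emph{Letters.} Let $\mathcal A$ consist of the types $X_{j-1}\to X_j$ and of one fixed type for each term ${\tt F}_{\iota(c)}$. For $c\in Q$ put
\[[c]=\{Y_1\to\dots\to Y_k\to Y_c\mid Y_1,\dots,Y_k\in\mathcal A\}.\]
This intersection has at most $(L+k)^k$ elements, and $\der\widehat c:[c]$. If $s:[c]$ and $a:[c']$, then $\Delta:[\delta(c,c')]$. Indeed, when $x_i:Y_i$, the $i$-th argument of $s$ has type $Y_{\delta(i,c')}$, and $s$ selects the type of its $c$-th argument. For $0\le h\le T$ and $0\le j\le L$, put
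\[Z^h_j=[c^h_{j+1}]\to\dots\to[c^h_L]\to A,\]
so that $Z^h_L=A$.

\medskip
\emph{Decoding.} Let $G_j=X_j\to Z^T_j$. We have ${\tt Dec}:G_j\to G_{j-1}$. Indeed, assume $g:G_j$, $r:X_{j-1}$ and $a:[c^T_j]$. Give the argument of $a$ in position $c^T_j$ the type $X_{j-1}\to X_j$, and give the other instruction terms their fixed types. Then the argument of $g$ has type $X_j$. Since ${\tt I}:G_L$ and ${\tt I}:X_0$, we obtain ${\tt J}'\,{\tt Dec}\;{\tt I}\;{\tt I}:Z^T_0$.

\medskip
\emph{Rows.} Fix $h<T$, and let $K_j=Z^{h+1}_j\to[c^h_j]\to Z^h_j$. We have ${\tt Cell}:K_j\to K_{j-1}$. Indeed, assume $g:K_j$, $r:Z^{h+1}_{j-1}$, $s:[c^h_{j-1}]$ and $a:[c^h_j]$. Then $\Delta:[c^{h+1}_j]$, so $r\,\Delta:Z^{h+1}_j$ and $g\,(r\,\Delta)\,a:Z^h_j$. Since ${\tt K}:K_L$, we get ${\tt J}'\,{\tt Cell}\;{\tt K}:K_0$, hence ${\tt Row}:Z^{h+1}_0\to Z^h_0$. Therefore ${\tt J}\,{\tt Row}\,({\tt J}'\,{\tt Dec}\;{\tt I}\;{\tt I}):Z^0_0$.

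\medskip
\emph{Loading.} Applying the last term to $\widehat\rhd$ gives the type $Z^0_1$. Moreover ${\tt Push}_{c^0_j}:Z^0_{j-1}\to Z^0_j$. For $i\in\{0,1\}$, let $\Theta_i$ contain those of these types for which $2\le j\le n+1$ and $c^0_j=i$, together with one fixed type of ${\tt Push}_i$. The innermost letter of $\num w$ is $i_n$, so we may use $z:\Theta_0\to\Theta_1\to Z^0_1\to Z^0_{n+1}$. The iteration of ${\tt Push}_\square$ then leads from $Z^0_{n+1}$ to $Z^0_L=A$.

\medskip
Let $\rho$ be the set of all the types given to $z$. Then $\der\M:\rho\to A$ and $\der\num w:\rho$, which gives $\Sigma$. The term ${\tt Row}$ is typed $T$ times, ${\tt Cell}$ at most $L$ times for each of them, and $\Delta$ at most $(L+k)^k$ times for each of those. Each subderivation of $\Pi$ for an occurrence of a constant is used at most once. So $\len(\Sigma)$ is polynomial in $n+\len(\Pi)$.

Finally, the types of $\Sigma$ are obtained from those of $\Pi$ and from fixed types in a bounded number of stages. A stage forms polynomially many types $\tau_1\to\dots\to\tau_r\to B$ from earlier ones, where $r$ and the cardinalities of the $\tau_i$ are polynomial in $n+\|\Pi\|$. It thus adds polynomially many subtypes, multiplies the maximal size by a polynomial, and increases the maximal order by at most one. The three bounds follow.
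\end{proof}

\subsection{Soundness and completeness}
We can now prove the main result.

\begin{theorem}[Characterization]\label{th:main}
Let $L_1,L_0$ be disjoint sets of binary words, and fix a row of Table~\ref{tab:regimes}. The following are equivalent:
\begin{enumerate}[(i)]
\item some closed term separates $(L_1,L_0)$ in the regime of that row;
\item $(L_1,L_0)$ is provably disjoint in the theory of that row;
\item $(L_1,L_0)$ reduces to the interpolation pair of the proof system of that row (in the first row, to $\Int(\F_d)$ for some $d$).
\end{enumerate}
The equivalence also holds if $\IT_\omega$ is used in (i).
\end{theorem}
\begin{proof}
Assume (i), in either system, for a term $\M$ and a polynomial $p$. The code of $(\M\num w,1^{p(|w|)})$ is $\Sigma^B_0$-definable from $w$. Substituting it in the formulas of Lemma~\ref{lem:formal} gives (ii). By Lemma~\ref{lem:transl}, (ii) implies (iii).

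Assume (iii). If the reduction maps $w$ to a correct triple $(H_1,H_0,\pi)$, which can be checked in polynomial time, let $\R_w$ be the term $\R_\pi$ of Lemma~\ref{lem:compl}. Otherwise let $\R_w\equiv\false$. For $w\in L_e$, the judgment $\der\R_w:\Bool_e$ has an \IT\ derivation within the bounds of the regime. By Lemma~\ref{lem:unif}, so has $\der\M\num w:\Bool_e$, for a fixed term $\M$.
\end{proof}

\section{Size vs.\ time}\label{sec:time}
Let ${\sf T}_{bd}$, ${\sf T}$ and ${\sf T}_{sh}$ be the classes of the languages which are separated from their complement in the bounded, plain and shared regime. A term witnessing membership in one of them is strongly normalizing on every input word.

\begin{corollary}
${\sf P}\subseteq{\sf T}_{bd}\subseteq{\sf T}\subseteq{\sf T}_{sh}\subseteq{\sf NP}\cap{\sf coNP}$. The decision problems for parity games and for simple stochastic games belong to ${\sf T}_{bd}$.
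\end{corollary}
\begin{proof}
For the first inclusion, apply Lemma~\ref{lem:unif} with $\R_w\in\{\true,\false\}$. The last one follows from Theorem~\ref{th:main}(ii). Both game problems reduce to the interpolation pair of a bounded-depth Frege system \cite{BPT}.
\end{proof}

Condition (ii) may be compared with Buss's witnessing theorem \cite{Buss86}. If $\Vo$ proves that one of two complementary {\sf NP} properties always holds, then they are in {\sf P}. If it proves that they never hold together, then they are in ${\sf T}_{sh}$, and every language of ${\sf T}_{sh}$ arises in this way.

A proof system has \emph{feasible interpolation} if its interpolation pair is separated by a set in {\sf P}.

\begin{corollary}\label{cor:fi}
The following are equivalent:
\begin{enumerate}[(i)]
\item the result of a closed term $\N$ can be computed in time polynomial in $|\N|+s$, given $s$ and the promise that $\N$ has a typing by $\Bool_1$ or $\Bool_0$ of size at most $s$;
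\item every pair separated by a term in the plain regime is separated by a set in {\sf P};
\item Frege has feasible interpolation.
\end{enumerate}
The same holds for shared size, the shared regime and Extended Frege.
\end{corollary}
\begin{proof}
Clearly (i) implies (ii). By Theorem~\ref{th:main}, the pair $\Int(\F)$ is separated by a term, so (ii) implies (iii). By Theorem~\ref{th:pairs}, (iii) implies (i). The shared case is identical.
\end{proof}

One may ask for more than (i), namely for an evaluator which is always correct and runs in time polynomial in the least size of a Boolean typing. By Example~\ref{ex:sat}, running it with a polynomial clock would decide satisfiability. So it does not exist unless ${\sf P}={\sf NP}$.

Feasible interpolation fails for Extended Frege and for Frege under cryptographic assumptions \cite{KP,BPR}. We adapt the argument of \cite{BPR} so as to obtain a total problem, and a reduction from the factoring of arbitrary integers.

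\begin{theorem}\label{th:fact}
There is a language $L\in{\sf T}$ such that integers can be factored in randomized polynomial time with an oracle for $L$.
\end{theorem}
\begin{proof}
Let $0<y<n<2^m$. If $y$ is a unit of even order modulo $n$, let $h(n,y)$ be the unique power of $y$ of order two. Otherwise let $h(n,y)=1$. Let $L$ be the set of the triples $(n,y,i)$ of $m$-bit numbers such that the $i$-th bit of $h(n,y)$ is $1$. Ill-formed inputs are recognized by a $\Sigma^B_0$ formula and are not in $L$.

Suppose that $n$ is odd and has two distinct prime factors. Then $h(n,y)\ne\pm1$ for at least half of the units $y$, and in that case $\gcd(h(n,y)-1,n)$ is a proper factor of $n$ \cite{Mil}, \cite[Section 5]{Shor}. Even numbers, primes and perfect powers are handled in polynomial time. So factoring reduces to $L$.

By Theorem~\ref{th:main}, it remains to give witnesses for the value of $h$ and to prove in $\VNC$ that any two of them agree. All the equations below are modulo $n$. A witness is of one of two kinds.
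\begin{itemize}
\item A number $z$ with $0<z<n$ and $yz=0$. Its value is $1$.
\item An odd number $r<2^m$, with bits $r_0,\dots,r_{m-1}$, together with residues $g_0,\dots,g_{3m}$ and $u_0,\dots,u_{2m}$ such that
\[g_0=y,\qquad g_{k+1}=g_k^2,\qquad u_j=\prod_{k<m}g_{j+k}^{r_k},\qquad u_j=1\ \text{ for }j\ge m.\]
Its value is the last $u_j$ different from $1$, or $1$ if there is none.
\end{itemize}
A non-unit has a witness of the first kind. For a unit, take as $r$ the odd part of its order. Then $u_j=y^{r2^j}$, and the value of the witness is $h(n,y)$.

Je\v r\'abek \cite{Jer} proved that $\VTC$ defines division with remainder and iterated products of binary numbers, and proves their defining equations. These functions can be used in $\Sigma^B_0$ induction, and the conditions above are equivalent to $\Sigma^B_1$ formulas. We reason in $\VTC$.

The two kinds of witness cannot coexist. Indeed $zg_k=0$ for all $k$ by induction, so $zu_m=0$ because $r_0=1$, and this contradicts $u_m=1$. Now take two witnesses of the second kind, with data $(r,u)$ and $(r',u')$. By induction they have the same $g_k$. If all the $u_j$ and $u'_j$ are $1$, their values agree. Otherwise let $j<m$ be the greatest index such that $u_j\ne1$ or $u'_j\ne1$. Since $r_0=r'_0=1$,
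\[u_j=\prod_{l<m}u_{j+l}^{r'_l}=\prod_{l<m}\prod_{k<m}g_{j+k+l}^{r_kr'_l}=\prod_{k<m}(u'_{j+k})^{r_k}=u'_j,\]
where the exchange of the two products is proved by induction on their bounds. So the values agree again. It suffices to let $\Phi_e$ assert that some witness has a value whose $i$-th bit is $e$, with $\Phi_0$ also accepting the ill-formed inputs.
\end{proof}

\section{Conclusion}\label{sec:concl}
We have characterized the problems that standard intersection types certify in polynomial size. The order of types corresponds to the depth of formulas, and the sharing of types corresponds to the extension rule. A small standard typing does not bound the running time, as a non-idempotent typing or an \STR\ typing of bounded degree does. What it guarantees is a reduction to the interpolation problem of a specific proof system.

\medskip
The result has two limits. First, the soundness proof does not cover the quantifier of \cite{DR}: the relation $\bowtie$ is defined by recursion on types, which is not available under impredicative instantiation. We do not know which class is obtained with quantifiers. Second, the typings of Lemma~\ref{lem:lift} use associativity freely, and we have not characterized \STR\ derivations of polynomial size and unbounded degree.

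\medskip
The closest earlier work is Pudl\'ak's characterization of the interpolation pairs of bounded-depth Frege systems by games with positional winning strategies \cite{Pud21}, which extends the case of Resolution treated in \cite{BPT}. Our two typings of one term play the role of his two strategies for one game. In the bounded regime his result is finer than ours, since it matches the hierarchy level by level. It does not deal with $\lambda$-terms, nor with Frege and Extended Frege. Assigning a disjunction to one set of clauses and a conjunction to the other comes from feasible interpolation for Resolution \cite{Kra97,Pud97}, and reading Hilbert proofs as combinations is the Curry--Howard correspondence.

On the side of types, idempotent systems have been studied under bounds on the rank \cite{KMTW} and on the dimension \cite{DuR}, and the effect of idempotency on the cost of type inference is analysed in \cite{NM}. These works concern typability, equivalence and inhabitation. Kobayashi \cite{Kob} and Terui \cite{Ter} use intersection types that refine a simple typing in order to evaluate terms without reducing them, and our translation $\sem{\cdot}$ is a refinement of this kind. Mazza \cite{Maz} relates affine approximations and intersection types to Boolean circuits. Cerda and Dal Lago \cite{CDL} have recently placed idempotent and non-idempotent types in one family, graded by a semiring. It is natural to ask which proof systems correspond to the other gradings.

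\end{document}
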